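\documentclass[10pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}

\newcommand*\isom{\xrightarrow{\sim}}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\xx}{\mathcal{X}}
\newcommand{\yy}{\mathcal{Y}}
\newcommand{\oo}{\mathcal{O}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Nm}{Nm}

\numberwithin{equation}{section}

\begin{document}

\title{Products of divisors and the Bloch line bundle of the Gross-Schoen cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of R. de Jong, which expresses the Bloch line bundle of the Gross-Schoen cycle on a family of curves in terms of Deligne pairings, with Zhang's $\varphi$-invariant as the norm of the isomorphism. The Gross-Schoen cycle is a sum of two products of divisors, and it is also a sum of copies of the curve. Pairing one description against the other reduces the theorem to adjunction on the curve and to the integral of one smooth form. The argument yields an isomorphism already before passing to the $(2g-2)$-th power.
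\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}

Let $S$ be a complex quasiprojective variety and let $\pi\colon\xx\to S$ be a smooth projective family of connected curves of genus $g\geq 2$. Let $e=\sum_i a_iP_i$ be a flat divisor of relative degree one, with each $P_i\subset\xx$ finite and flat over $S$. The Gross-Schoen cycle on $\yy=\xx\times_S\xx\times_S\xx$ is
\begin{equation}\label{GS}
\begin{split}
\Delta_e={}&(x,x,x)-(x,x,p)-(x,p,x)-(p,x,x)\\
&+(x,p,q)+(p,x,q)+(p,q,x)\,.
\end{split}
\end{equation}
Here $x$ runs through the curve and $p,q$ run through $e$. For instance, $(x,x,p)$ is the sum of the images of the $\xx\times_SP_i$ with weights $a_i$, and $(x,p,q)$ is the sum of the images of the $\xx\times_SP_i\times_SP_j$ with weights $a_ia_j$. This cycle is homologically trivial in the fibers \cite{gs}, so a construction of S. Bloch \cite{bl} attaches to it a hermitian line bundle $\pair{\Delta_e,\Delta_e}$ on $S$.

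For a fiber $X$ of $\pi$, choose a basis $\alpha_1,\ldots,\alpha_g$ of the holomorphic differentials such that the forms $\nu_{mn}=\frac i2\,\alpha_m\wedge\bar\alpha_n$ satisfy $\int_X\nu_{mn}=\delta_{mn}$. The Arakelov form is $\mu=\frac1g\sum_m\nu_{mm}$. Let $(\phi_\ell)_{\ell\geq0}$ be a real orthonormal basis of $L^2(X,\mu)$ with $\partial\bar\partial\phi_\ell=\pi i\lambda_\ell\phi_\ell\,\mu$ and $0=\lambda_0<\lambda_1\leq\cdots$. The invariant of S. Zhang \cite{zh} is
\begin{equation}\label{defphi}
\varphi(X)=\sum_{\ell>0}\frac{2}{\lambda_\ell}\sum_{m,n=1}^g\left|\int_X\phi_\ell\,\nu_{mn}\right|^2.
\end{equation}
A word on normalization is needed. In \cite[(1.1)]{dj} and \cite[Theorem 1.3.1]{zh} this series is printed with $\alpha_m\wedge\bar\alpha_n$ in place of $\nu_{mn}$, which taken literally multiplies it by $4$. The invariant that enters Zhang's height formula is an integral of the Arakelov-Green function, see \cite[Proposition 2.5.3]{zh} and \cite[Section 2]{wi}. We check at the end of Section \ref{sec:phi} that this integral equals \eqref{defphi}.

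Give the relative dualizing sheaf $\omega$ and the line bundle $\oo(e)$ their Arakelov metrics, and put $x_e=(2g-2)e-c_1(\omega)$. Brackets of line bundles denote metrized Deligne pairings. The norm of an isomorphism $\Phi$ of hermitian line bundles is the function $\|\Phi(v)\|/\|v\|$. Our aim is a direct proof of the following line bundle version of Zhang's formula for the height of $\Delta_e$.

\begin{thm}[R. de Jong, Theorem 1.2 of \cite{dj}]\label{thmA}
There is a canonical isomorphism
\[
\pair{\Delta_e,\Delta_e}^{\otimes 2g-2}\isom\pair{\omega,\omega}^{\otimes 2g+1}\otimes\pair{x_e,x_e}^{\otimes-3}
\]
of algebraic line bundles on $S$ whose norm is $\exp(-(2g-2)\varphi)$.
\end{thm}

In \cite{dj} the isomorphism is specified up to a sign. Ours involves no choices and commutes with base change. It is the $(2g-2)$-th power of the following one.

\begin{thm}\label{thmB}
There is a canonical isomorphism
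\[
\pair{\Delta_e,\Delta_e}\isom\pair{\omega,\omega}\otimes\pair{\omega,e}^{\otimes6}\otimes\pair{e,e}^{\otimes 6-6g}
\]
of algebraic line bundles on $S$ whose norm is $\exp(-\varphi)$.
\end{thm}

The proof in \cite{dj} takes place on moduli space. It passes from $\Delta_e$ to the Ceresa cycle by means of the Fourier transform, and from there to biextensions on intermediate jacobians. It then applies the isomorphisms of Morita and Mumford, normalizes the first along the hyperelliptic locus, and quotes the computation of both norms in terms of the Faltings delta-invariant. None of this is used here, and nothing is used from Zhang's formula. Our inputs are the definitions of the two pairings, the Poincar\'e-Lelong formula, and Arakelov's formula for the curvature of the diagonal.

The closest earlier argument is Zhang's proof of the numerical formula \cite[Section 2]{zh}. He uses correspondences to convert the height into a triple intersection number on $X^2$, and evaluates that number by adjunction and Arakelov's formula. We owe the use of these last two tools to him. Triple Deligne pairings on $X^2$ were later used by X. Yuan \cite[Section 3.3]{yu} and by Z. Gao and S. Zhang \cite[Section 4]{gz} to realize $\varphi$ and the height by adelic line bundles. K. Gu \cite{gu} has extended Zhang's reduction to cycles on abelian varieties. These works compare heights and curvature forms, and to our knowledge they do not construct an isomorphism with Bloch's line bundle.

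We bypass correspondences and triple pairings as well. It is well known that $\Delta_e$ is a quadratic expression in divisors, see for example \cite[Section 1.1]{gz}. We use this expression in one argument of $\pair{\Delta_e,\Delta_e}$ and formula \eqref{GS} in the other. Only ordinary Deligne pairings on the curve remain.

Section \ref{sec:pairings} recalls the two pairings and Section \ref{sec:products} compares them. The resulting Deligne pairings are evaluated in Section \ref{sec:divisors} and the norm in Section \ref{sec:phi}. Both theorems are deduced in Section \ref{sec:proof}. We do not treat the further results of \cite{dj} on curves of compact type.

\section{The pairings of Deligne and Bloch}\label{sec:pairings}

From now on tensor products of line bundles are written additively, and canonical isomorphisms are written as equalities. Assertions about metrics are checked over one closed point $s\in S$ at a time. We write $X$ and $Y=X^3$ for the fibers over $s$, and keep the same letters for restrictions of cycles and sections. We put $dd^c=\frac i\pi\partial\bar\partial$, so that the Poincar\'e-Lelong formula reads $dd^c\log\|l\|=\delta_{\dv l}-c_1(L)$ for a rational section $l$ of a hermitian line bundle $L$.

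For $T\to S$ finite and flat, $\Nm_{T/S}$ denotes the norm of functions and of line bundles. The fiber of $\Nm_{T/S}L$ at $s$ is the sum of the $L|_t$ over the points $t$ above $s$, counted with multiplicity, and it is metrized accordingly. If $D=\sum_j n_jT_j$ with each $T_j$ finite flat over $S$, and $f$ is invertible along the $T_j$, we put $f(D)=\prod_j\Nm_{T_j/S}(f)^{n_j}$.

\subsection*{Deligne's pairing}
Let $L,M$ be hermitian line bundles on $\xx$. The line bundle $\pair{L,M}$ of \cite[Section 6]{de} is locally generated by symbols $\pair{l,m}$, where $l,m$ are rational sections whose divisors are disjoint and finite flat over the base. The relations and the metric are
\begin{gather}
\pair{fl,m}=f(\dv m)\pair{l,m}\,,\qquad\pair{l,fm}=f(\dv l)\pair{l,m}\,,\label{delrel}\\
\log\|\pair{l,m}\|=\int_{\dv m}\log\|l\|+\int_X\log\|m\|\,c_1(L)\,.\label{delnorm}
\end{gather}
As a hermitian line bundle, the pairing is symmetric, bi-additive and compatible with base change. For $N$ on $S$, and $P\subset\xx$ finite flat over $S$, one has
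\begin{equation}\label{rules}
\pair{L,\pi^*N}=(\deg L)\,N\,,\qquad\pair{L,\oo(P)}=\Nm_{P/S}(L|_P)\,.
\end{equation}
By \eqref{delnorm} the first identification is an isometry, and the second is one whenever $\int_X\log\|1_P\|\,c_1(L)=0$ on each fiber.

Now let $Z=\sum_jn_jZ_j$, where $Z_j$ is the image of a closed immersion $\iota_j\colon\xx\times_ST_j\to\yy$ over $S$, with $T_j$ finite flat over $S$. By \eqref{GS} the cycle $\Delta_e$ has this form. We write $|Z|\subset Y$ for the union of the fibers of the $Z_j$ over $s$. For hermitian line bundles $A,B$ on $\yy$ put
\[
\pair{A,B}_Z=\sum_jn_j\Nm_{T_j/S}\pair{\iota_j^*A,\iota_j^*B}\,,
\]
and let $\pair{a,b}_Z$ be the corresponding product of the norms of the symbols $\pair{\iota_j^*a,\iota_j^*b}$. By transitivity of the norm, \eqref{delrel} and \eqref{delnorm} become
\begin{gather}
\pair{fa,b}_Z=f(Z\cdot\dv b)\pair{a,b}_Z\,,\qquad\pair{a,fb}_Z=f(Z\cdot\dv a)\pair{a,b}_Z\,,\label{Zrel}\\
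\log\|\pair{a,b}_Z\|=\int_{Z\cdot\dv b}\log\|a\|+\int_Z\log\|b\|\,c_1(A)\,.\label{Znorm}
\end{gather}

\subsection*{Bloch's pairing}
Let $w$ be a cycle class of codimension two on $\yy$, and suppose that $Z$ and $w$ are homologically trivial in the fibers. We need only the following three parts of the definition of the hermitian line bundle $\pair{Z,w}$. See \cite{bl}, \cite{go}, and \cite[Section 2]{dj}, whose conventions we follow.
\begin{enumerate}
\item[(B1)] A flat representative $W$ of $w$ over a Zariski open set $U\subset S$, disjoint from $Z$, gives a generator $\pair{Z,W}$ over $U$.
\item[(B2)] Let $W,W'$ be two such representatives, with $W'-W=\dv_D(f)$ for a rational function $f$ on a relative divisor $D$. If $Z\cdot D$ is finite flat over $U$ and $f$ is invertible along it, then $\pair{Z,W'}=f(Z\cdot D)\pair{Z,W}$.
\item[(B3)] At $s$ one has $\log\|\pair{Z,W}\|=\int_Z\gamma$, where $\gamma$ is a real $(1,1)$-current on $Y$ that is smooth near $|Z|$ and satisfies $dd^c\gamma=\delta_W$.
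\end{enumerate}
Every such $\gamma$ may be used in (B3). Indeed, Hodge theory provides a current $\gamma_Z$, smooth outside $|Z|$, with $dd^c\gamma_Z=\delta_Z$. As $\gamma$ and $\gamma_Z$ have disjoint singular supports, integration by parts gives $\int_Z\gamma=\int_W\gamma_Z$, and the right hand side does not involve $\gamma$.

\section{Pairing with products of divisors}\label{sec:products}

The Green current in the next proof is the star product of Gillet and Soul\'e \cite{gis}, modified so as to be smooth along $Z$.

\begin{prop}\label{compare}
Let $Z$ and $w$ be as above, and suppose that $w=\sum_kc_1(A_k)\cdot c_1(B_k)$ for finitely many hermitian line bundles $A_k,B_k$ on $\yy$. Then there is a canonical isomorphism
\[
\Phi\colon\pair{Z,w}\isom\sum_k\pair{A_k,B_k}_Z\,.
\]
If $\eta$ is a smooth real $(1,1)$-form on $Y$ with $dd^c\eta=\sum_kc_1(A_k)\wedge c_1(B_k)$, then the norm of $\Phi$ at $s$ is $\exp(-\int_Z\eta)$.
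\end{prop}

\begin{proof}
We work over a neighborhood of $s$, which we shrink as needed. By a section of a line bundle $A$ on $\yy$ we mean a quotient $a=a^+/a^-$ of regular sections of $A+H$ and $H$, for some line bundle $H$, neither of which vanishes identically on $Y$. Let $|a|\subset Y$ be the union of their zero loci. Taking $H$ sufficiently ample, we can make $|a|$ avoid any given finite subset of $Y$.

Call a pair $(a,b)$ of sections \emph{good} if $|a|$ and $|b|$ have no common component, each meets $|Z|$ in a finite set, and $|a|\cap|b|\cap|Z|$ is empty. Given finitely many sections $a$ with $|a|\cap|Z|$ finite, there is one $b$ forming a good pair with each of them. It suffices that $|b|$ avoid the sets $|a|\cap|Z|$, and one point on each component of $|Z|$ and of each $|a|$. In particular good pairs exist. A good pair stays good at points near $s$. Over such a neighborhood the cycle $\dv a\cdot\dv b$ is flat and disjoint from $Z$, and $Z\cdot\dv a$ and $Z\cdot\dv b$ are finite flat, because their equations form regular sequences on the fibers.

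Choose a good pair $(a_k,b_k)$ of sections of $(A_k,B_k)$ for every $k$. The cycle $W=\sum_k\dv a_k\cdot\dv b_k$ represents $w$, and using (B1) we define $\Phi$ near $s$ by
\[
\pair{Z,W}\longmapsto\bigotimes_k\pair{a_k,b_k}_Z\,.
\]
Replace one $a_k$ by $fa_k$, keeping the pair good. Then $W$ changes by the divisor of $f$ on $\dv b_k$, and $f$ is invertible along $|b_k|\cap|Z|$. By (B2) and \eqref{Zrel}, both generators are multiplied by $f(Z\cdot\dv b_k)$, so $\Phi$ does not change. The same holds for $b_k$. Any two good pairs $(a,b)$ and $(a',b')$ are joined by three such steps, through $(a,b'')$ and $(a',b'')$, where $b''$ is good with both $a$ and $a'$. Thus $\Phi$ is independent of all choices, and the local isomorphisms glue.

To compute the norm, fix $k$ and omit it from the notation. Choose a smooth real function $u$ on $Y$ that equals $\log\|a\|$ near the finite set $|b|\cap|Z|$, and put
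\[
\gamma=(\log\|a\|-u)\,\delta_{\dv b}+\log\|b\|\,\bigl(c_1(A)+dd^cu\bigr)+u\,c_1(B)\,.
\]
The first two terms vanish near $|b|\cap|Z|$, and $\gamma$ is smooth outside $|b|$. Hence $\gamma$ is smooth near $|Z|$. The Poincar\'e-Lelong formula on $Y$ and on the components of $\dv b$ gives
\[
dd^c\gamma=\delta_{\dv a\cdot\dv b}-c_1(A)\wedge c_1(B)\,.
\]
The same formula on the components of $Z$, together with \eqref{Znorm}, gives
\begin{align*}
\int_Z\gamma&=\int_Z\log\|b\|\,c_1(A)+\int_Z\bigl(\log\|b\|\,dd^cu+u\,c_1(B)\bigr)\\
&=\int_Z\log\|b\|\,c_1(A)+\int_{Z\cdot\dv b}u=\log\|\pair{a,b}_Z\|\,.
\end{align*}
Restoring the index, we find $dd^c(\eta+\sum_k\gamma_k)=\delta_W$. So (B3) yields
\[
\log\|\pair{Z,W}\|=\int_Z\eta+\sum_k\log\|\pair{a_k,b_k}_Z\|\,,
\]
which is the assertion.
\end{proof}

\section{Divisors on the triple product}\label{sec:divisors}

We recall the metrics of Arakelov \cite{ar}. The Green function $G$ on $X^2$ is symmetric and satisfies $\int_X\log G(p,\cdot)\,\mu=0$ for all $p$. The line bundle $\oo(\Delta)$ of the diagonal is metrized by $\|1_\Delta\|=G$. Its restrictions define the metrics on the $\oo(p)$, hence on $\oo(e)$, and the metric on $\omega$ is the one for which adjunction $\oo(\Delta)|_\Delta=-\omega$ is an isometry. Put
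\[
\tau_{mn}(x,y)=\tfrac i2\bigl(\alpha_m(x)\wedge\bar\alpha_n(y)+\alpha_m(y)\wedge\bar\alpha_n(x)\bigr)\,,\qquad\kappa=\sum_m\tau_{mm}\,.
\]
Arakelov's formula \cite[Proposition 3.1]{ar} states that
\begin{equation}\label{arakelov}
c_1(\oo(\Delta))=\mu(x)+\mu(y)-\kappa(x,y)\,.
\end{equation}
In particular $c_1(\oo(p))=c_1(\oo(e))=\mu$ and $c_1(\omega)=(2g-2)\mu$. By the normalization of $G$, both rules \eqref{rules} are therefore isometries for every $L$ that occurs below.

Let $D_{ij}\subset\yy$ be the divisor $x_i=x_j$, and let $E_i$ be the pullback of $e$ along the $i$-th projection. We identify these divisors with their line bundles, metrized by pullback. Put
\[
A_1=D_{12}-E_2\,,\quad B_1=D_{13}-E_3\,,\quad A_2=E_1\,,\quad B_2=E_2+E_3-D_{23}\,.
\]
Multiplying out, we get
\begin{align*}
A_1\cdot B_1&=(x,x,x)-(x,x,p)-(x,p,x)+(x,p,q)\,,\\
A_2\cdot B_2&=(p,q,x)+(p,x,q)-(p,x,x)\,,
\end{align*}
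and hence
\begin{equation}\label{factor}
\Delta_e=A_1\cdot B_1+A_2\cdot B_2\,.
\end{equation}

\begin{prop}\label{table}
There is a canonical isometry
\[
\pair{A_1,B_1}_{\Delta_e}+\pair{A_2,B_2}_{\Delta_e}=\pair{\omega,\omega}+6\pair{\omega,e}-(6g-6)\pair{e,e}\,.
\]
\end{prop}

\begin{proof}
Each curve in \eqref{GS} is a base change of $\xx$ to $S$, to some $P_i$, or to some $P_i\times_SP_j$, and $p,q$ are the tautological sections. We abbreviate $\oo(p)$ to $p$, and write $L|_p$ both for the line bundle $p^*L$ on the base and for its pullback to the curve. By adjunction, our four line bundles restrict isometrically as follows.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cc|cc}
 &A_1&B_1&A_2&B_2\\ \hline
(x,x,x)&-\omega-e&-\omega-e&e&\omega+2e\\ \hline
(x,x,p)&-\omega-e&p-e|_p&e&e+e|_p-p\\
(x,p,x)&p-e|_p&-\omega-e&e&e+e|_p-p\\
(p,x,x)&p-e&p-e&e|_p&\omega+2e\\ \hline
(x,p,q)&p-e|_p&q-e|_q&e&e|_p+e|_q-p|_q\\
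(p,x,q)&p-e&p|_q-e|_q&e|_p&e+e|_q-q\\
(p,q,x)&p|_q-e|_q&p-e&e|_p&e+e|_q-q
\end{array}
\]
We compute $\pair{A_1,B_1}+\pair{A_2,B_2}$ in each row, using \eqref{rules} and $p|_p=-\omega|_p$. The first row gives
\[
\pair{\omega,\omega}+3\pair{\omega,e}+3\pair{e,e}\,.
\]
The second and third rows each give $\bigl(-\omega|_p+(2g-2)\,e|_p\bigr)+\pair{e,e}$. The fourth gives $\bigl(-\omega|_p-2\,e|_p+\pair{e,e}\bigr)+2g\,e|_p$, which is the same. Now apply $\sum_ia_i\Nm_{P_i/S}$. This operation sends $L|_p$ to $\pair{L,e}$ by \eqref{rules}, and it fixes line bundles coming from $S$ because $e$ has degree one. So each of these three rows contributes
\[
-\pair{\omega,e}+(2g-1)\pair{e,e}\,.
\]
The fifth row gives $(p|_q-e|_p-e|_q)+(e|_p+e|_q-p|_q)=0$. In the last two rows, every pairing is between a line bundle of degree zero and a line bundle from the base, and so is trivial. Adding the contributions with the signs of \eqref{GS} proves the proposition.
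\end{proof}

\section{The $\varphi$-invariant}\label{sec:phi}

\begin{prop}\label{eta}
There is a smooth real $(1,1)$-form $\eta$ on $Y=X^3$ such that
\[
dd^c\eta=c_1(A_1)\wedge c_1(B_1)+c_1(A_2)\wedge c_1(B_2)\qquad\text{and}\qquad\int_{\Delta_e}\eta=\varphi(X)\,.
\]
\end{prop}

\begin{proof}
Write $\mu_1=\mu(x_1)$ and $\kappa_{ij}=\kappa(x_i,x_j)$. By \eqref{arakelov}, the Chern forms of $A_1,B_1,A_2,B_2$ are $\mu_1-\kappa_{12}$, $\mu_1-\kappa_{13}$, $\mu_1$ and $\kappa_{23}$. Forms of degree more than two in $x_1$ vanish, and the definition of $\kappa$ gives
\[
\kappa_{12}\wedge\kappa_{13}=-\sum_{m,n}\nu_{mn}(x_1)\wedge\tau_{nm}(x_2,x_3)\,.
\]
The form that we must write as $dd^c\eta$ is therefore
\[
\kappa_{12}\wedge\kappa_{13}+\mu_1\wedge\kappa_{23}=\sum_{m,n}(\delta_{mn}\mu-\nu_{mn})(x_1)\wedge\tau_{nm}(x_2,x_3)\,.
\]
Each $\delta_{mn}\mu-\nu_{mn}$ has integral zero, so there is a unique smooth function $u_{mn}$ on $X$ with
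\[
dd^cu_{mn}=\delta_{mn}\mu-\nu_{mn}\,,\qquad\int_Xu_{mn}\,\mu=0\,.
\]
Uniqueness gives $\bar u_{mn}=u_{nm}$, and by the definition of $\mu$ it also gives $\sum_mu_{mm}=0$. Put
\[
\eta=\sum_{m,n}u_{mn}(x_1)\,\tau_{nm}(x_2,x_3)\,.
\]
This form is real, and it satisfies the first equation because the $\tau_{nm}$ are closed.

The form $\tau_{nm}(x_2,x_3)$ vanishes on any curve along which $x_2$ or $x_3$ is constant, and it restricts to $2\nu_{nm}$ where $x_2=x_3$. So only two terms of \eqref{GS} can contribute to $\int_{\Delta_e}\eta$. The integral over a curve $(p,x,x)$ is $2\sum_mu_{mm}(p)=0$. This leaves the small diagonal, and
\begin{equation}\label{energy}
\int_{\Delta_e}\eta=2\sum_{m,n}\int_Xu_{mn}\,\nu_{nm}\,.
\end{equation}
Since $dd^c\phi_\ell=-\lambda_\ell\phi_\ell\,\mu$, we have $u_{mn}=\sum_{\ell>0}\lambda_\ell^{-1}\bigl(\int_X\phi_\ell\,\nu_{mn}\bigr)\phi_\ell$ in $L^2(X,\mu)$. As $\nu_{nm}=\bar\nu_{mn}$, substituting this in \eqref{energy} gives exactly \eqref{defphi}.
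\end{proof}

The functions $u_{mn}$ are familiar from the work of N. Kawazumi \cite{ka}, and the right hand side of \eqref{energy} is the expression for $\varphi$ used by R. Wilms \cite[Lemma 3.2]{wi}. To confirm our normalization, note that
\[
c_1(\oo(\Delta))^2=2\mu(x)\wedge\mu(y)-2\sum_{m,n}\nu_{mn}(x)\wedge\nu_{nm}(y)
\]
by \eqref{arakelov}, and that $u_{mn}(y)=-\int_X\log G(\cdot,y)\,\nu_{mn}$. Hence \eqref{energy} equals $\int_{X^2}\log G\cdot c_1(\oo(\Delta))^2$, the integral referred to in the Introduction.

\section{Proof of Theorems \ref{thmA} and \ref{thmB}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
By \eqref{factor}, Proposition \ref{compare} applies with $Z=\Delta_e$ and with $w$ the class of $\Delta_e$. It gives an isomorphism
\[
\pair{\Delta_e,\Delta_e}\isom\pair{A_1,B_1}_{\Delta_e}+\pair{A_2,B_2}_{\Delta_e}\,,
\]
whose norm is $\exp(-\varphi)$ by Proposition \ref{eta}. Compose it with the isometry of Proposition \ref{table}.

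Every step commutes with base change. Over a closed point $s$, the operation $\sum_ia_i\Nm_{P_i/S}$ is summation over the points of the divisor $e_s$, so the fiber of our isomorphism depends only on $(X,e_s)$. As $S$ is reduced, the isomorphism does not depend on the way $e$ is written as $\sum_ia_iP_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
The Arakelov metric on $x_e=(2g-2)e-\omega$ is flat along the fibers, so it induces the canonical metric on $\pair{x_e,x_e}$. Bi-additivity gives an isometry
\[
\pair{x_e,x_e}=(2g-2)^2\pair{e,e}-2(2g-2)\pair{\omega,e}+\pair{\omega,\omega}\,,
\]
and therefore an isometry
\[
(2g+1)\pair{\omega,\omega}-3\pair{x_e,x_e}=(2g-2)\bigl(\pair{\omega,\omega}+6\pair{\omega,e}-(6g-6)\pair{e,e}\bigr)\,.
\]
The $(2g-2)$-th power of the isomorphism of Theorem \ref{thmB} now has the required source, target and norm.
\end{proof}

We close with two remarks. First, the isomorphism of Theorem \ref{thmA} depends only on the divisor class of $e$, as does the one in \cite{dj}. Indeed, two linearly equivalent divisors on $X$ belong to a flat family over $\mathbb{P}^1$. Both sides of the theorem are constant line bundles on this $\mathbb{P}^1$, so the isomorphism between them is constant.

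Second, a regular function of absolute value one is locally constant. An isomorphism with the stated norm is thus unique up to such a constant, and in this sense ours agrees with that of \cite{dj}. We have not computed the constant relating the two, which plays no role in the theorem.

\begin{thebibliography}{99}

\bibitem{ar} S. Y. Arakelov, \emph{Intersection theory of divisors on an arithmetic surface}. Math. USSR Izv. 8 (1974), 1167--1180.

\bibitem{bl} S. Bloch, \emph{Cycles and biextensions}. Contemp. Math. 83 (1989), 19--30.

\bibitem{de} P. Deligne, \emph{Le d\'eterminant de la cohomologie}. Contemp. Math. 67 (1987), 93--177.

\bibitem{gz} Z. Gao, S. Zhang, \emph{Heights of Ceresa and Gross-Schoen cycles}. arXiv:2407.01304.

\bibitem{gis} H. Gillet, C. Soul\'e, \emph{Arithmetic intersection theory}. Publ. Math. IH\'ES 72 (1990), 93--174.

\bibitem{go} S. Gorchinskiy, \emph{Notes on the biextension of Chow groups}. arXiv:0802.1437.

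\bibitem{gs} B. Gross, C. Schoen, \emph{The modified diagonal cycle on the triple product of a pointed curve}. Ann. Inst. Fourier 45 (1995), 649--679.

\bibitem{gu} K. Gu, \emph{The Beilinson-Bloch heights of generalized Ceresa cycles}. arXiv:2609.33223.

\bibitem{dj} R. de Jong, \emph{Normal functions and the height of Gross-Schoen cycles}. Nagoya Math. J. 214 (2014), 53--77. Numbering as in arXiv:1207.6502v1.

\bibitem{ka} N. Kawazumi, \emph{Johnson's homomorphisms and the Arakelov-Green function}. arXiv:0801.4218.

\bibitem{wi} R. Wilms, \emph{A uniform lower bound for the Zhang-Kawazumi invariant and applications to the Bogomolov conjecture}. arXiv:2609.35736.

\bibitem{yu} X. Yuan, \emph{Arithmetic bigness and a uniform Bogomolov-type result}. arXiv:2108.05625.

\bibitem{zh} S. Zhang, \emph{Gross-Schoen cycles and dualising sheaves}. Invent. Math. 179 (2010), 1--73. Numbering as in arXiv:0812.0371.

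\end{thebibliography}

\end{document}
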